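\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\tM{\tilde M}\def\cF{{\cal F}}\def\cD{{\cal D}}
\def\tr{\operatorname{tr}}\def\ha{\tfrac12}

\begin{document}
\title{Exact star product and twists of doubly $\kappa$-deformed Yang models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang algebra and its doubly $\kappa$-deformed generalization describe a phase space in which both positions and momenta are noncommutative. Their coproduct, star product and twist have so far been evaluated to first order. In this paper we obtain them in closed form, for all values of the parameters, from a realization quadratic in the conjugate momenta, and we also sum the coproduct of the Weyl realization. We prove that linear realizations do not exist, and that for a nonsingular metric there are exactly three covariant quadratic ones. We then show that no Drinfeld twist can generate a star product for the fifteen coordinates of the model. For a nonsingular metric a single central coordinate removes the obstruction, and we give the resulting Drinfeld twist explicitly.
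\end{abstract}

\section{Introduction}
In the model proposed by Yang \cite{Yang} shortly after the work of Snyder \cite{Snyder}, positions, momenta, Lorentz generators and an additional scalar close on the algebra $so(1,5)$. The model combines noncommutativity with spacetime curvature and treats positions and momenta symmetrically. In \cite{LMMPW} the flat six-dimensional metric was replaced by a more general metric $g$, which adds $\kappa$-Minkowski terms to both sectors.

A Hopf structure for these doubly $\kappa$-deformed models was introduced by Martini\'c-Bila\'c, Meljanac and Mignemi \cite{MMM}. They assigned a conjugate momentum to each of the fifteen generators and used the Weyl realization of orthogonal algebras, which is known as an infinite series \cite{MMK}. From it they computed the coproduct, the star product and a twist in the Hopf algebroid sense, all to first order in the structure constants.

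The construction was later reviewed in \cite{rev} and extended to $o(2,4)$ and $o(3,3)$ in \cite{dual}, still perturbatively. Exact results are available for related algebras. Closed realizations of the extended Snyder model were found in \cite{ext}, where the star product and the twist were left for future work. For $gl(n)$, a linear realization, its coproduct and a Drinfeld twist were given in \cite{MSS}. For Yang models it is then natural to ask whether the series can be summed, and whether the twist can be chosen to obey Drinfeld's cocycle condition, on which most constructions of twisted field theories rely.

In this paper we answer both questions. We exhibit three realizations that are quadratic in the conjugate momenta (sect.~3). We prove that the degree cannot be lowered and that there are no other covariant realizations of this degree (sect.~4). Their coproducts are rational, and from one of them we obtain the exact Weyl coproduct (sect.~5) and a twist with a closed exponent (sect.~6). To first order these reduce to the six-dimensional formulas of \cite{MMM}. Finally, we prove that a Drinfeld twist is impossible with fifteen coordinates and, if $\det g\ne0$, possible with sixteen (sect.~7).

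Several of our tools come from earlier work. The Cayley parametrization of orthogonal groups and its composition law are classical \cite{Weyl}, and Olshanski used this parametrization to define orderings in enveloping algebras \cite{Ol}. The absence of linear realizations is an instance of Helmstetter's theorem on left-symmetric algebras \cite{Hel}. Our obstruction to twists amounts to evaluating Boucetta's flat contravariant connection \cite{Bou} at a zero of the Poisson structure; obstructions of another kind are known for compact symplectic manifolds \cite{BEWW}. Twists that violate the cocycle condition were studied for enveloping algebras in \cite{BMa}, and left-symmetric products and extra dimensions play a similar role for differential calculi \cite{Majid}. The sixteen-dimensional twist is that of \cite{MSS} for $n=4$, carried over to the Yang algebra by means of spinors. To our knowledge, the classification, the closed exponent of the twist and the determination of the minimal number of coordinates are new, and no exact coproduct has been given before for these models.

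\section{Generalized Yang models and their realizations}
The models of \cite{LMMPW,MMM,dual} are defined by the algebra $so(1,5;g)$,\footnote{Lower-case Latin indices $i,j,l,m$ take the values $0,\dots,3$ and are moved with $\eta={\rm diag}(-1,1,1,1)$; Greek indices take the values $0,\dots,5$. We set $\hbar=1$ except in sect.~7. Functions of the momenta are formal power series with complex coefficients, and act on polynomials in the coordinates.}
\be\label{alg}
[\tM_{\mu\nu},\tM_{\rho\sigma}]=i\big(g_{\mu\rho}\tM_{\nu\sigma}-g_{\mu\sigma}\tM_{\nu\rho}-g_{\nu\rho}\tM_{\mu\sigma}+g_{\nu\sigma}\tM_{\mu\rho}\big).
\ee
Here $\tM_{ij}$ are the Lorentz generators, $\tM_{i4}=\tilde X_i$ the positions, $\tM_{i5}=\tilde P_i$ the momenta, $\tM_{45}=\tilde H$, and
\be\label{g}
g_{\mu\nu}=\begin{pmatrix}\eta_{ij}&\beta a_i&\alpha b_i\\ \beta a_j&\beta^2\tilde A&\alpha\beta\tilde\rho\\ \alpha b_j&\alpha\beta\tilde\rho&\alpha^2\tilde B\end{pmatrix}.
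\ee
The parameters are those of \cite{MMM}, but we have absorbed the scales $\alpha$ and $\beta$ in the metric. We put no restriction on their values. The signatures $(2,4)$ and $(3,3)$ are therefore included, and so are contractions such as $\alpha=0$ or $\beta=0$, for which $g$ is singular.

We denote by $s,t,k,q$ antisymmetric $6\times6$ matrices with upper indices, and write $\tM(s)=\ha s^{\mu\nu}\tM_{\mu\nu}$. Then (\ref{alg}) becomes
\be\label{alg2}
[i\tM(s),i\tM(t)]=i\tM([s,t]_g),\qquad [s,t]_g=sgt-tgs.
\ee
The extended phase space has commuting coordinates $X_{\mu\nu}$ and commuting momenta $K^{\mu\nu}$, with
\be
[X_{\mu\nu},K^{\rho\sigma}]=i(\delta_\mu^\rho\delta_\nu^\sigma-\delta_\mu^\sigma\delta_\nu^\rho).
\ee
Besides $X_{ij}$ and $K^{ij}$, their four-dimensional components are
\be
X_{i4}=X_i,\quad X_{i5}=P_i,\quad X_{45}=H,\qquad K^{i4}=Q^i,\quad K^{i5}=Y^i,\quad K^{45}=W.
\ee
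We set $X(s)=\ha X_{\mu\nu}s^{\mu\nu}$, always with the coordinates on the left. The plane waves $e_q=e^{iX(q)}$ obey $Ke_q=q\,e_q$. They generate all polynomials, so an operator is determined by its action on them.

By a realization we mean a solution of (\ref{alg2}) of the form
\be\label{real}
\tM(s)=X\big(V_s(K)\big),\qquad V_s(0)=s,
\ee
with $V_s$ linear in $s$. Since $i\tM(s)e_q$ is the derivative of $e_q$ with respect to $q$ along the vector field $V_s(q)$, eq.~(\ref{alg2}) is equivalent to
\be\label{vf}
\partial_{V_t}V_s-\partial_{V_s}V_t=V_{[s,t]_g}.
\ee
Thus the $V_s$ generate a left action of the formal group of (\ref{alg2}) on momentum space, which is simply transitive because $V_s(0)=s$. Acting on the origin gives a coordinate system $k=\phi(\Lambda)$ on the group, such that
\be\label{chart}
\phi(e^s)=s+O(s^2),\qquad V_s\big(\phi(\Lambda)\big)=\frac{d}{d\epsilon}\,\phi(e^{\epsilon s}\Lambda)\Big|_{\epsilon=0}.
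\ee
Conversely, every such $\phi$ defines a realization. The addition of momenta, the star product and the coproduct are then (see e.g.\ \cite{MSt})
\be\label{star}
k\oplus q=\phi\big(\phi^{-1}(k)\,\phi^{-1}(q)\big),\qquad e_k\star e_q=e_{k\oplus q},\qquad \Delta K=K_1\oplus K_2,
\ee
where $K_1=K\otimes1$ and $K_2=1\otimes K$. Associativity and coassociativity follow from the group law, and differentiation at $k=0$ gives $X(s)\star f=\tM(s)f$. The Weyl realization corresponds to $\phi(e^s)=s$.

\section{Quadratic realizations of $so(1,5;g)$}
Let us first assume $\det g\ne0$ and represent $e^s$ by the matrix $e^{sg}$. We define the coordinates $k$ by the Cayley transform,
\be\label{cay}
\Lambda(k)=\frac{1+u}{1-u},\qquad u=\ha kg.
\ee
Then $\phi(e^s)=\tau(s)\equiv2\tanh(\ha sg)\,g^{-1}$, which is antisymmetric since $\tanh$ is odd. Setting $v=\ha qg$, we have
\be
\Lambda(k)\Lambda(q)+1=2(1-u)^{-1}(1+uv)(1-v)^{-1}.
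\ee
The inverse of (\ref{cay}) is $u=1-2(\Lambda+1)^{-1}$, and hence
\begin{align}
\ha(k\oplus q)g&=1-(1-v)(1+uv)^{-1}(1-u)\nonumber\\
&=u+(1+u)\,v\,(1+uv)^{-1}(1-u)\label{sum1}\\
&=v+(1-v)(1+uv)^{-1}u\,(1+v).\label{sum2}
\end{align}
The part of (\ref{sum2}) linear in $k$ gives $V_s(q)=(1-\ha qg)\,s\,(1+\ha gq)$, that is
\be\label{C}
\tM_{\mu\nu}=X_{\rho\sigma}E^\rho_\mu E^\sigma_\nu
=X_{\mu\nu}+\ha\big(X_{\mu\rho}K_\nu{}^\rho-X_{\nu\rho}K_\mu{}^\rho\big)+\tfrac14X_{\rho\sigma}K_\mu{}^\rho K_\nu{}^\sigma,
\ee
where $K_\mu{}^\rho=g_{\mu\sigma}K^{\sigma\rho}$ and $E_\mu^\rho=\delta_\mu^\rho+\ha K_\mu{}^\rho$. We call this the Cayley realization. Its first two terms are the first-order expression of \cite{MMM}, which is made exact by one further term. At each order in the momenta, $\tau$, $\oplus$ and $V_s$ are polynomials in $g$. All the identities among them therefore hold by continuity for singular $g$ as well.

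In four-dimensional notation,
\begin{align}\label{C4}
\tM_{\mu\nu}={}&X_{lm}E^l_\mu E^m_\nu+X_l(E^l_\mu E^4_\nu-E^l_\nu E^4_\mu)\nonumber\\
&+P_l(E^l_\mu E^5_\nu-E^l_\nu E^5_\mu)+H(E^4_\mu E^5_\nu-E^4_\nu E^5_\mu),
\end{align}
with
\begin{align}
E^l_i&=\delta_i^l+\ha(K_i{}^l-\beta a_iQ^l-\alpha b_iY^l),\nonumber\\
E^l_4&=\tfrac\beta2(a_mK^{ml}-\beta\tilde AQ^l-\alpha\tilde\rho Y^l),&E^l_5&=\tfrac\alpha2(b_mK^{ml}-\beta\tilde\rho Q^l-\alpha\tilde BY^l),\nonumber\\
E^4_i&=\ha(Q_i-\alpha b_iW),&E^5_i&=\ha(Y_i+\beta a_iW),\nonumber\\
E^4_4&=1+\tfrac\beta2(a\cdot Q-\alpha\tilde\rho W),&E^5_4&=\tfrac\beta2(a\cdot Y+\beta\tilde AW),\nonumber\\
E^4_5&=\tfrac\alpha2(b\cdot Q-\alpha\tilde BW),&E^5_5&=1+\tfrac\alpha2(b\cdot Y+\beta\tilde\rho W).
\end{align}
In component formulas $K_i{}^l$ stands for $\eta_{im}K^{ml}$.

For $\det g\ne0$, two more realizations are provided by spinors. Let $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$, and denote antisymmetrized products by $\gamma_{\mu\nu\dots}$. The element $\Gamma=\gamma_{012345}$ has square $-\det g$. We choose a root $\omega=\pm\sqrt{-\det g}$ and restrict to the four-dimensional eigenspace $\Gamma=-\omega$. There $\sigma(s)=\frac14s^{\mu\nu}\gamma_{\mu\nu}$ gives the standard isomorphism of the complexified algebra with $sl(4,\mathbb C)$. In an orthogonal basis one checks the covariant identities
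\be
\ha\{\gamma_{\mu\nu},\gamma_{\rho\sigma}\}=\gamma_{\mu\nu\rho\sigma}+g_{\nu\rho}g_{\mu\sigma}-g_{\mu\rho}g_{\nu\sigma},\qquad
\gamma_{\mu\nu\rho\sigma}=-\ha\epsilon_{\mu\nu\rho\sigma\kappa\lambda}\gamma^{\kappa\lambda}\Gamma,
\ee
with $\epsilon_{012345}=1$. They imply
\be\label{cliff}
\sigma(s)\sigma(t)=\langle s,t\rangle+\sigma\big(\ha[s,t]_g+s\vee t\big),
\ee
where
\be
\langle s,t\rangle=\tfrac18\tr(sgtg),\qquad (s\vee t)^{\kappa\lambda}=\frac\omega8\,g^{\kappa\kappa'}g^{\lambda\lambda'}\epsilon_{\kappa'\lambda'\mu\nu\rho\sigma}s^{\mu\nu}t^{\rho\sigma}.
\ee
For $\Lambda\in SL(4,\mathbb C)$ we define $k=\phi(\Lambda)$ by $1+\sigma(k)=4\Lambda/\tr\Lambda$, in analogy with the Rodrigues parameters of a rotation. From (\ref{cliff}) and (\ref{chart}) we get
\be\label{chsum}
k\oplus q=\frac{k+q+\ha[k,q]_g+k\vee q}{1+\langle k,q\rangle},
\ee
\be\label{chiral}
\tM(s)=X\big(s+\ha[s,K]_g+s\vee K-\langle s,K\rangle K\big).
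\ee
The two signs of $\omega$ give two realizations, which we call chiral. They have real coefficients when $\det g<0$, namely for $so(1,5)$ and $so(3,3)$.

\section{Classification of the realizations of lowest degree}
We first show that \emph{for no value of the parameters in (\ref{g}) is there a realization of degree at most one in $K$.} For $V_s(k)=s+L_sk$, with linear operators $L_s$, eq.~(\ref{vf}) reads
\be\label{lsa}
L_st-L_ts=[s,t]_g,\qquad [L_s,L_t]=L_{[s,t]_g}.
\ee
These are the axioms of a left-symmetric product. One could now invoke \cite{Hel}, but a direct argument is short.

The algebra (\ref{alg}) is spanned by commutators. Indeed, those of the Lorentz generators give the $\tM_{ij}$; then $[\tM_{ij},\tilde X_l]$ and $[\tM_{ij},\tilde P_l]$ give $\tilde X_i$ and $\tilde P_i$; and $[\tilde X_i,\tilde P_j]$ gives $\tilde H$. It follows that $\tr L_s=\tr{\rm ad}_s=0$. Let $\delta(k)$ be the determinant of the linear map $s\mapsto V_s(k)$. Taking the Lie derivative of the exterior product of the fifteen vector fields and using (\ref{vf}), we find
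\be
\partial_{V_s}\delta=(\tr L_s-\tr{\rm ad}_s)\,\delta=0.
\ee
The $V_s$ span the tangent space near the origin, so the polynomial $\delta$ is identically 1. On the other hand, by (\ref{lsa}) the map $s\mapsto s$ is a 1-cocycle for the representation $L$. Whitehead's lemma states that every 1-cocycle of a semisimple algebra in a finite-dimensional representation is a coboundary. Applied to the Lorentz subalgebra, it gives a $k_0$ such that $s=L_sk_0$ for all $s$ in that subalgebra. For these $s$ we have $V_s(-k_0)=0$, so $\delta(-k_0)=0$, a contradiction.

Let now $\det g\ne0$. We call a realization covariant if $V_{OsO^T}(OkO^T)=OV_s(k)O^T$ for all $O$ connected to the identity with $O^TgO=g$. We shall prove that \emph{the only covariant realizations of degree at most two in $K$ are the Cayley realization (\ref{C}) and the two chiral realizations (\ref{chiral}).} These three are covariant and have different linear terms, so it suffices to show that there are at most three.

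We use $\sigma$ to identify $s$ and $k$ with traceless $4\times4$ matrices. Since $\phi(e^s)$ is obtained by flowing from the origin along $V_s$, covariance implies that $\phi$ commutes with conjugations. It therefore sends $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_4)$ to a diagonal matrix $k={\rm diag}(k_1,\dots,k_4)$, with $\sum k_I=0$. Diagonalizable matrices are dense, so each homogeneous term of $\phi(e^s)$ is fixed by this restriction. Hence the realization is determined by the ratios $\lambda_I/\lambda_J$ as functions of diagonal $k$.

Let $\mathsf e_{IJ}$, $I\ne J$, be a matrix unit. Covariance under diagonal conjugations gives $V_{\mathsf e_{IJ}}(k)=R_{IJ}(k)\,\mathsf e_{IJ}$, where $R_{IJ}$ is a polynomial of degree at most two with $R_{IJ}(0)=1$. An infinitesimal conjugation by $\mathsf e_{IJ}$ changes $\Lambda$ by $(1-\lambda_I/\lambda_J)\mathsf e_{IJ}\Lambda$ and $k$ by $(k_J-k_I)\mathsf e_{IJ}$. By (\ref{chart}), $(\lambda_I-\lambda_J)R_{IJ}=\lambda_J(k_I-k_J)$, and so
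\be\label{ratio}
R_{JI}=S_{IJ}+\ha(k_I-k_J),\qquad \frac{\lambda_I}{\lambda_J}=\frac{R_{JI}}{R_{IJ}},
\ee
with $S_{IJ}=S_{JI}$. By covariance under permutations, $S_{12}$ is invariant under $k_1\leftrightarrow k_2$ and under $k_3\leftrightarrow k_4$, and it determines the other $S_{IJ}$. The most general form is then
\be
S_{IJ}=1+c_1(k_I+k_J)+c_2k_Ik_J+c_3(k_I^2+k_J^2)+c_4\,p,\qquad p=k_1^2+\dots+k_4^2.
\ee
Eq.~(\ref{ratio}) requires $R_{21}R_{32}R_{13}=R_{12}R_{23}R_{31}$, or
\be\label{cyc}
\sum_{\rm cyc}(k_1-k_2)S_{23}S_{31}+\tfrac14D=0,\qquad D=(k_1-k_2)(k_2-k_3)(k_3-k_1),
\ee
where the sum is over cyclic permutations of $1,2,3$.

To solve (\ref{cyc}), take $k_1,k_2,k_3$ as independent variables and let $\theta_1=k_1+k_2+k_3$, $\theta_2=k_1k_2+k_2k_3+k_3k_1$. Then $S_{12}=n_0+n_1k_3+n_2k_3^2$ and cyclically, with
\begin{gather}
n_0=1+c_1\theta_1+c_2\theta_2+c_3(\theta_1^2-2\theta_2)+2c_4(\theta_1^2-\theta_2),\nonumber\\
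n_1=-c_1-c_2\theta_1,\qquad n_2=c_2-c_3.
\end{gather}
The cyclic sums that we need are
\[
\begin{array}{c|cccccc}
f&1&k_1+k_2&k_1^2+k_2^2&k_1k_2&k_1k_2(k_1+k_2)&k_1^2k_2^2\\ \hline
\sum_{\rm cyc}(k_1-k_2)f&0&0&D&-D&-\theta_1D&-\theta_2D
\end{array}
\]
so that (\ref{cyc}) becomes $n_0n_2-n_1^2-n_1n_2\theta_1-n_2^2\theta_2+\frac14=0$. The vanishing of the coefficients of $1$, $\theta_1$, $\theta_2$ and $\theta_1^2$ is equivalent to
\be
c_2-c_3=c_1^2-\tfrac14,\qquad c_1c_3=0,\qquad (c_2-c_3)(c_3+2c_4)=0,\qquad c_2c_3=0.
\ee
If $c_3\ne0$, the only solution is $(c_1,c_2,c_3,c_4)=(0,0,\frac14,-\frac18)$. If $c_3=0$, we have $c_2=c_1^2-\frac14$ and $c_2c_4=0$, which leaves two cases. To restrict them we use the fact that $\dot k\equiv V_h(k)$ must be a polynomial also for diagonal traceless $h$. Along this vector field $\dot\lambda_I=h_I\lambda_I$.

Suppose first that $c_4=0$. Then $R_{JI}=(1+c_+k_I)(1-c_-k_J)$, with $c_\pm=\ha\pm c_1$, and $\lambda_I$ equals $(1+c_+k_I)/(1-c_-k_I)$ up to a factor independent of $I$. Denoting by $\zeta$ the logarithmic derivative of this factor, we have
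\be
\dot k_I=(1+2c_1k_I+c_2k_I^2)(h_I-\zeta).
\ee
The first factors for $I=1$ and $I=2$ are coprime, so $\zeta$ is a polynomial. Summing over $I$,
\be
(4+c_2p)\,\zeta=2c_1\sum h_Ik_I+c_2\sum h_Ik_I^2.
\ee
If $c_2\ne0$, comparison of degrees shows that $\zeta$ is constant, and evaluation at $k=0$ shows that it vanishes. But the right-hand side is not zero for $h={\rm diag}(1,-1,0,0)$. Hence $c_2=0$.

Suppose next that $c_2=0$, so that $c_1=\pm\ha$. Now $\lambda_I$ is proportional to $(w\pm k_I)^{\pm1}$, with $w=1+c_4p$. The substitution $(k,h)\to(-k,-h)$ exchanges the two signs, and we consider the upper one. Then
\be\label{caseB}
\dot k_I+\dot w=(w+k_I)(h_I-\zeta).
\ee
All the $(k_I-k_J)\zeta$ are polynomials, and so is $\zeta$. Summing (\ref{caseB}) with weights $1$ and $k_I$ gives
\[
4\dot w=\sum h_Ik_I-4w\zeta,\qquad \ha\dot p=w\sum h_Ik_I+\sum h_Ik_I^2-p\,\zeta,
\]
and since $\dot w=c_4\dot p$,
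\be
4(1-c_4p)\,\zeta=(1-8c_4w)\sum h_Ik_I-8c_4\sum h_Ik_I^2.
\ee
If $c_4\ne0$, then $\zeta$ has degree at most one and vanishes at $k=0$. The left-hand side is thus odd in $k$, while the right-hand side is not. Hence $c_4=0$.

In both cases we are left with $(c_1,c_2,c_3,c_4)=(\pm\ha,0,0,0)$. There are thus at most three solutions, which completes the proof. A reflection interchanges the two chiral realizations, so (\ref{C}) is the only quadratic realization that is covariant under the full orthogonal group.

\section{Coproduct and star product to all orders}
In the chiral realizations the coproduct and the star product are given by (\ref{star}) and (\ref{chsum}). In the Cayley realization, eq.~(\ref{sum1}) yields
\be\label{sum}
k\oplus q=k+(1+\ha kg)\,q\,(1+N)^{-1}(1-\ha gk),\qquad N=\tfrac14gkgq,
\ee
and therefore, for every $g$,
\be\label{cop}
\Delta K=K_1+(1+\ha K_1g)\,K_2\,\big(1+\tfrac14gK_1gK_2\big)^{-1}(1-\ha gK_1).
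\ee
The counit vanishes on $K$, and the antipode is $K\mapsto-K$ because $\Lambda(-k)=\Lambda(k)^{-1}$.

The inverse matrix can be eliminated by means of the Pfaffian form of the Cayley--Hamilton theorem, which we briefly derive. Let $N=Cq$ be any product of two antisymmetric $6\times6$ matrices. If $C$ is invertible, $z-N=C(zC^{-1}-q)$, and
\[
\chi(z)={\rm Pf}(zC^{-1}-q)/{\rm Pf}(C^{-1})=z^3-f_1z^2+f_2z-f_3
\]
satisfies $\chi(z)^2=\det(z-N)$. Newton's identities then give
\begin{gather}
f_1=\ha\tr N,\qquad f_2=\tfrac18(\tr N)^2-\tfrac14\tr N^2,\nonumber\\
f_3=\tfrac1{48}(\tr N)^3-\tfrac18\tr N\tr N^2+\tfrac16\tr N^3.\label{f}
\end{gather}
The inverse of an antisymmetric matrix is a polynomial in its entries divided by its Pfaffian, so $\chi(z)(z-N)^{-1}$ is a polynomial in $z$. The coefficient of $1/z$ in its expansion at infinity is $\chi(N)$, which must therefore vanish. By continuity, $\chi(N)=0$ holds with the coefficients (\ref{f}) for singular $C$ too. Taking $C=\frac14gkg$, we can substitute in (\ref{sum})
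\be
(1+N)^{-1}=\frac{1+f_1+f_2-(1+f_1)N+N^2}{1+f_1+f_2+f_3}.
\ee

The same identity allows us to sum the Weyl addition law $\cD(s,t)$ of \cite{MMM}, defined by $e^se^t=e^{\cD(s,t)}$. Since the Cayley coordinate of $e^s$ is $\tau(s)$,
\be\label{weyl}
\cD(s,t)=\tau^{-1}\big(\tau(s)\oplus\tau(t)\big),
\ee
with $\oplus$ given by (\ref{sum}). Here $\tau(s)=s\,h_+(gsgs)$ and $\tau^{-1}(k)=k\,h_-(gkgk)$, where
\be
h_+(z)=\frac2{\sqrt z}\tanh\frac{\sqrt z}2,\qquad h_-(z)=\frac2{\sqrt z}\,{\rm artanh}\,\frac{\sqrt z}2.
\ee
The arguments of $h_\pm$ are again products $N$ of two antisymmetric matrices. If $z_1,z_2,z_3$ are the roots of the corresponding cubic $\chi$, then
\be\label{lag}
h_\pm(N)=\sum_{a=1}^3h_\pm(z_a)\prod_{b\ne a}\frac{N-z_b}{z_a-z_b},
\ee
with the limit understood when roots coincide. Eqs.~(\ref{weyl})--(\ref{lag}) express the Weyl star product $e_s\star e_t=e_{\cD(s,t)}$ and the coproduct $\Delta K=\cD(K_1,K_2)$ through finitely many elementary functions and roots of cubics.

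As a check, we expand $\tau(s)=s-\frac1{12}sgsgs+\dots$ and
\[
k\oplus q=k+q+\ha[k,q]_g-\tfrac14(kgqgk+qgkgq)+\dots
\]
Then (\ref{weyl}) gives
\be
\cD(s,t)=s+t+\ha[s,t]_g+\tfrac1{12}\big([s,[s,t]_g]_g+[t,[t,s]_g]_g\big)+\dots,
\ee
which is the Campbell--Baker--Hausdorff series. Its first three terms are the result of \cite{MMM}.

\section{The twist for the Cayley realization}
In any realization, the twist in the Hopf algebroid sense can be defined by
\be\label{tw}
\cF^{-1}(e_k\otimes e_q)=e_k\otimes e_{(k\oplus q)-k}.
\ee
Multiplying the two factors gives $e_k\star e_q$. Moreover, $\Delta_0K=K_1+K_2$ has eigenvalue $k\oplus q$ on the right-hand side, so that $\cF\Delta_0K\cF^{-1}=\Delta K$. In the Weyl realization (\ref{tw}) is the operator of \cite{MMM}. It is the normal-ordered exponential of $iX_2(\cD(K_1,K_2)-K_1-K_2)$, where $X_2=1\otimes X$, and is thus made explicit by (\ref{weyl}).

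In the Cayley realization one can also compute the exponent $F$ of $\cF^{-1}=e^F$. We shall prove that
\be\label{F}
F=i\,\ell(K)^\mu{}_\rho\otimes X_{\mu\nu}K^{\rho\nu}-\frac i2\,m(K)_{\rho\sigma}\otimes X_{\mu\nu}K^{\mu\rho}K^{\sigma\nu},
\ee
where, with $u=\ha kg$ as before,
\be\label{lm}
\ell(k)=\log(1+u),\qquad m(k)=-g\,\frac{\log(1-u^2)}{2u}.
\ee
The fraction is an odd power series in $u$, so that $m$ is antisymmetric.

In matrix notation $F=iX_2(\ell K_2+K_2\ell^T-K_2mK_2)$, with $\ell$ and $m$ evaluated at $K_1$. Hence $e^F(e_k\otimes e_q)=e_k\otimes e_{q(1)}$, where $q(z)$ solves the Riccati equation
\be
\frac{dq}{dz}=\ell q+q\ell^T-qmq,\qquad q(0)=q,
\ee
at fixed $k$. At each order in $k$ the solution is a polynomial in $q(0)$, which we may therefore assume invertible. The inverse $w=q^{-1}$ obeys the linear equation $dw/dz=-w\ell-\ell^Tw+m$, and so
\be
w(1)=e^{-\ell^T}w(0)\,e^{-\ell}+\int_0^1e^{-z\ell^T}m\,e^{-z\ell}\,dz.
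\ee
We have $e^\ell=1+\ha kg$ and $e^{\ell^T}=1-\ha gk$. Since $(gk)^ng=g(kg)^n$, the integral equals
\be
m\int_0^1(1-u^2)^{-z}dz=\frac g2\,\frac u{1-u^2}=e^{-\ell^T}\,\tfrac14gkg\;e^{-\ell}.
\ee
It follows that
\be
q(1)=(1+\ha kg)\big(q^{-1}+\tfrac14gkg\big)^{-1}(1-\ha gk).
\ee
By (\ref{sum}) this is $(k\oplus q)-k$, which proves (\ref{F}) for every $g$. The lowest-order term of (\ref{F}) is $\frac i2K^{\mu\rho}\otimes X_{\mu\nu}K_\rho{}^\nu$, the exponent found in \cite{MMM}.

\section{Drinfeld twists}
The last term of (\ref{F}) contains second-order differential operators with $X$-dependent coefficients. We now ask whether some other choice of realization or twist can give a Drinfeld twist built from vector fields.

We consider any finite-dimensional Lie algebra $\mathfrak g$, with bracket $[s,t]$ and one coordinate for each generator, so that $X(s)$ is defined for $s\in\mathfrak g$. Let $\mathfrak h$ be a Lie algebra of any dimension, acting by vector fields whose coefficients are formal series in $X$ or smooth near $X=0$. The inverse $J=\cF^{-1}$ of a Drinfeld twist is a counital series $J=1+\hbar J^{(1)}+\dots$ with coefficients in $U(\mathfrak h)\otimes U(\mathfrak h)$, such that
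\be\label{coc}
(\Delta_0\otimes1)(J)\,J_{12}=(1\otimes\Delta_0)(J)\,J_{23}.
\ee
Its star product is the action of $J$ followed by pointwise multiplication. We say that $J$ quantizes $\mathfrak g$ if
\be\label{quant}
X(s)\star X(t)-X(t)\star X(s)=-i\hbar X([s,t])+O(\hbar^2).
\ee
We shall prove that \emph{such a twist exists if and only if $\mathfrak g$ admits a solution of (\ref{lsa}), that is, a linear realization.}

Suppose that $J$ exists. We use the standard consequence of (\ref{coc}) \cite{Dr,BEWW} that the antisymmetric part of $J^{(1)}$ belongs to $\mathfrak h\wedge\mathfrak h$ and solves the classical Yang--Baxter equation. Thus $r=i(J^{(1)}-J^{(1)}_{21})=r^{ab}v_a\otimes v_b$ is a finite sum, with $v_a\in\mathfrak h$ and $r^{ab}=-r^{ba}$, and
\be\label{cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\ee
Condition (\ref{quant}) reads
\be\label{pois}
r^{ab}\,\big(v_aX(s)\big)\big(v_bX(t)\big)=X([s,t]).
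\ee
Define the linear forms $\psi_s(v)=\big(vX(s)\big)|_{X=0}$ on $\mathfrak h$ and the elements $\xi_s=r^{ab}\psi_s(v_a)v_b$. The constant part of (\ref{pois}) says that the vector fields $\xi_s$ vanish at the origin. We can then define operators $L_s$ on $\mathfrak g$ by
\be
\xi_sX(t)=X(L_st)+O(X^2).
\ee
The linear part of (\ref{pois}) is $L_st-L_ts=[s,t]$. Since $\xi_s$ vanishes at the origin, we also have $\psi_t([\xi_s,v])=-\psi_{L_st}(v)$ for all $v\in\mathfrak h$. Applying $\psi_s\otimes\psi_t\otimes1$ to the three terms of (\ref{cybe}), we obtain
\be
\xi_{L_ts}-\xi_{L_st}+[\xi_s,\xi_t]=0,
\ee
that is $[\xi_s,\xi_t]=\xi_{[s,t]}$. The linear part of this relation is $[L_s,L_t]=L_{[s,t]}$, and both equations (\ref{lsa}) hold.

For the converse we follow the construction of twists from linear realizations of \cite{MMP,MSS}. Given $L$, let $\mathfrak h$ be spanned by the components of $K$ and by generators $l(s)$, with
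\be
[l(s),l(t)]=l([s,t]),\qquad [K,l(s)]=L_sK,
\ee
where $l(s)$ acts as the linear vector field $iX(L_sK)$. In the linear realization, $k\oplus q=k+e^{L_s}q$ for $k=\phi(e^s)$. If we set $T(k)=e^{l(s)}$, then
\be
T(k)T(q)=T(k\oplus q),\qquad T(k)^{-1}(k+K)\,T(k)=k\oplus K.
\ee
We take $J=T_2(K_1)$, where the subscripts label the tensor factors and $\hbar$ is restored by $K_1\to\hbar K_1$. This element is counital, and
\be
T_3(K_1+K_2)\,T_2(K_1)=T_2(K_1)\,T_3(K_1\oplus K_2)=T_2(K_1)\,T_3(K_1)\,T_3(K_2),
\ee
which is (\ref{coc}). Finally, $X(s)\star X(t)=X(s)X(t)-i\hbar X(L_st)$, which implies (\ref{quant}).

Combining this equivalence with the first result of sect.~4, we conclude that \emph{no Drinfeld twist quantizes the algebra (\ref{alg}) on the space of the fifteen coordinates $X_{\mu\nu}$, for any value of the parameters.} The proof uses only (\ref{quant}), and is therefore independent of the choice of realization.

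For $\det g\ne0$ the obstruction is removed by adding to (\ref{alg}) one central generator $\tilde Z$. By (\ref{cliff}), the enlarged Lie algebra is the commutator algebra of the matrices ${\bf s}=s_0+\sigma(s)$, and $L_{\bf s}{\bf t}={\bf st}$ solves (\ref{lsa}). We introduce a further canonical pair, $[Z,\Pi]=i$, and put $X({\bf s})=Zs_0+X(s)$ and ${\bf K}=\Pi+\sigma(K)$. The linear realization is
\begin{align}
\tM(s)&=X\big((1+\Pi)s+\ha[s,K]_g+s\vee K\big)+Z\langle s,K\rangle,\nonumber\\
\tilde Z&=Z(1+\Pi)+X(K),
\end{align}
and the $\tM_{\mu\nu}$ still obey (\ref{alg}). Here $\phi(e^{\bf s})=e^{\bf s}-1$, so the Drinfeld twist is
\be\label{dr}
\cF^{-1}=\exp\Big[iX_2\big(\log(1+{\bf K}_1)\,{\bf K}_2\big)\Big].
\ee
In a spinor basis this is the $gl(4)$ twist of \cite{MSS}. The coproduct $\Delta(1+{\bf K})=(1+{\bf K}_1)(1+{\bf K}_2)$ is polynomial, with components
\begin{align}
\Delta K&=K_1+K_2+\Pi_1K_2+K_1\Pi_2+\ha[K_1,K_2]_g+K_1\vee K_2,\nonumber\\
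\Delta\Pi&=\Pi_1+\Pi_2+\Pi_1\Pi_2+\langle K_1,K_2\rangle.
\end{align}
In particular, the ratios $K/(1+\Pi)$ compose according to the chiral law (\ref{chsum}). Thus, \emph{for $\det g\ne0$, sixteen is the smallest dimension of a Lie algebra that contains (\ref{alg}) and is quantized by a Drinfeld twist.} As in sect.~3, $\omega$ is real for $so(1,5)$ and $so(3,3)$ and imaginary for $so(2,4)$.

\section{Exact results for the original Yang model}
The model of \cite{Yang} has $g={\rm diag}(-1,1,1,1,\beta^2,\alpha^2)$. We denote its generators by $\hat M_{ij}$, $\hat x_i$, $\hat p_i$ and $\hat h$. With $E^l_i=\delta^l_i+\ha K_i{}^l$, the exact realization (\ref{C4}) becomes
\begin{align}
\hat M_{ij}={}&X_{lm}E^l_iE^m_j+\ha X_l(E^l_iQ_j-E^l_jQ_i)+\ha P_l(E^l_iY_j-E^l_jY_i)\nonumber\\
&+\tfrac14H(Q_iY_j-Q_jY_i),\nonumber\\
\hat x_i={}&X_lE^l_i-\ha HY_i+\tfrac{\beta^2}2(P_lW-X_{lm}Q^m)E^l_i\nonumber\\
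&+\tfrac{\beta^2}4\big[(X\cdot Q+HW)Q_i+(P\cdot Q)Y_i\big],\nonumber\\
\hat p_i={}&P_lE^l_i+\ha HQ_i-\tfrac{\alpha^2}2(X_lW+X_{lm}Y^m)E^l_i\nonumber\\
&+\tfrac{\alpha^2}4\big[(P\cdot Y+HW)Y_i+(X\cdot Y)Q_i\big],\nonumber\\
\hat h={}&H+\tfrac{\alpha^2}2X\cdot Y-\tfrac{\beta^2}2P\cdot Q\nonumber\\
&+\tfrac{\alpha^2\beta^2}4\big[X_{lm}Q^lY^m+(X\cdot Q+P\cdot Y+HW)W\big].
\end{align}
The coproduct and the twist are given by (\ref{cop}) and (\ref{F}) with this metric.\footnote{They depend only on $\alpha^2$ and $\beta^2$. The terms proportional to $\alpha\beta$ in sect.~6 of \cite{MMM} carry a factor $\tilde\rho$ in the general formulas, and $\tilde\rho=0$ for the original model.}

Some star products take a particularly simple form. If $k$ and $q$ have only the components $k^{i4}=\xi^i$ and $q^{i4}=\xi'^i$, then $qgkgq=-\beta^2(\xi\cdot\xi')q$ and $kgqgk=-\beta^2(\xi\cdot\xi')k$, and (\ref{sum}) gives
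\be
e^{i\xi\cdot X}\star e^{i\xi'\cdot X}=\exp\left[i\,\frac{(\xi+\xi')\cdot X-\frac{\beta^2}2\,\xi^i\xi'^jX_{ij}}{1-\frac{\beta^2}4\,\xi\cdot\xi'}\right].
\ee
The Born dual formula follows by replacing $X_i$ with $P_i$ and $\beta$ with $\alpha$. If instead $q$ has only the components $q^{i5}=y^i$, both triple products vanish and
\be
e^{i\xi\cdot X}\star e^{iy\cdot P}=e^{i\left(\xi\cdot X+y\cdot P-\frac12(\xi\cdot y)H\right)}.
\ee
This is the same expression as for the Heisenberg algebra, for all values of $\alpha$ and $\beta$.

\section{Conclusions}
We have replaced the first-order Hopf structure of the doubly $\kappa$-deformed Yang models with exact formulas. The Cayley realization (\ref{C}), its coproduct (\ref{cop}) and its twist (\ref{F}) hold for every signature and are regular in all the contraction limits, and the Weyl coproduct follows from them through (\ref{weyl}). The Cayley realization has the lowest possible degree. For a nonsingular metric it is the only one of that degree that is covariant under the full orthogonal group.

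We have also shown that the twist cannot be of Drinfeld type on the phase space of \cite{MMM}, but that it can after one central coordinate is added. The price is the appearance of the Levi-Civita tensor, which breaks parity and makes (\ref{dr}) singular when $\alpha$ or $\beta$ tends to zero. Whether a twist regular in these limits can be obtained with equally few coordinates remains open.

Our star products are defined on polynomials and on formal plane waves. A field theory will require their extension to larger classes of functions, taking into account the poles of the addition laws, where the momentum leaves the coordinate chart. The physical meaning of the extended coordinates, including $Z$, also remains to be understood.

\begin{thebibliography}{99}
\bibitem{Yang} C.N. Yang, Phys. Rev. {\bf 72}, 874 (1947).
\bibitem{Snyder} H.S. Snyder, Phys. Rev. {\bf 71}, 38 (1947).
\bibitem{LMMPW} J. Lukierski, S. Meljanac, S. Mignemi, A. Pacho\l{} and M. Woronowicz, arXiv:2311.16994.
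\bibitem{MMM} T. Martini\'c-Bila\'c, S. Meljanac and S. Mignemi, \emph{Realizations and star-product of doubly $\kappa$-deformed Yang models}, arXiv:2404.01792.
\bibitem{MMK} S. Meljanac, T. Martini\'c-Bila\'c and S. Kre\v si\'c-Juri\'c, J. Math. Phys. {\bf 61}, 051705 (2020), arXiv:2003.02726.
\bibitem{rev} \emph{Yang model revisited}, arXiv:2503.23155.
\bibitem{dual} T. Martini\'c-Bila\'c, S. Meljanac and S. Mignemi, arXiv:2504.21482.
\bibitem{ext} T. Martini\'c-Bila\'c and S. Meljanac, SIGMA {\bf 19}, 065 (2023), arXiv:2306.10609.
\bibitem{MSS} S. Meljanac, Z. \v Skoda and R. \v Strajn, arXiv:2107.03111.
\bibitem{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press (1939).
\bibitem{Ol} G. Olshanski, \emph{Generalized symmetrization in enveloping algebras}, Transform. Groups {\bf 2}, 197 (1997).
\bibitem{Hel} J. Helmstetter, \emph{Radical d'une alg\`ebre sym\'etrique \`a gauche}, Ann. Inst. Fourier {\bf 29}, 17 (1979).
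\bibitem{Bou} M. Boucetta, arXiv:math/0511500.
\bibitem{BEWW} P. Bieliavsky, C. Esposito, S. Waldmann and T. Weber, arXiv:1607.06926.
\bibitem{BMa} E.J. Beggs and S. Majid, arXiv:math/0506450.
\bibitem{Majid} E. Batista and S. Majid, J. Math. Phys. {\bf 44}, 107 (2003); S. Majid and W.-Q. Tao, Pacific J. Math. {\bf 284}, 213 (2016).
\bibitem{MSt} S. Meljanac and R. \v Strajn, SIGMA {\bf 18}, 022 (2022), arXiv:2112.12038.
\bibitem{Dr} V.G. Drinfeld, Sov. Math. Dokl. {\bf 28}, 667 (1983).
\bibitem{MMP} D. Meljanac, S. Meljanac and D. Pikuti\'c, arXiv:1709.04745.
\end{thebibliography}
\end{document}
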